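\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Minimum Tile Sets in Two-Handed Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Minimum Tile Set problem asks for the fewest tile types that self-assemble a given finite shape. In the seeded model it is NP-complete if the terminal assembly must be unique, and $\Sigma_2^p$-complete if only its shape must be unique. For the 2-Handed Assembly Model (2HAM), both versions were posed as open problems by Chen and Doty.

We settle both. In the 2HAM, Minimum Tile Set is $\Sigma_2^p$-complete for unique assembly and $\Sigma_3^p$-complete for unique shape. This holds in two dimensions at temperature $2$, at every larger fixed temperature, and when the designer chooses the temperature. Hardness persists when an additive error of $|S|^{1-\varepsilon}$ tile types is allowed, where $S$ is the shape. The main tool is a way to write the behavior of a tile system into a shape, so that every nearly optimal system for the shape inherits that behavior.
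\end{abstract}

\section{Introduction}

Each tile type in a self-assembly experiment has to be designed and synthesized separately, so the number of tile types is the standard measure of cost~\cite{Winf98,RW00}. The corresponding optimization problem is \emph{Minimum Tile Set} (MTS): given a finite shape, find a smallest system that assembles it. Adleman et al.~\cite{A02} introduced this problem together with the problem of verifying a proposed solution. One may ask for a unique terminal assembly, or only that all terminal assemblies have the right shape.

Both versions are understood in the seeded abstract Tile Assembly Model (aTAM), where tiles attach one at a time. In the 2-Handed Assembly Model (2HAM)~\cite{C13}, any two assemblies may combine. This can save a great many tile types~\cite{C13}, especially at high temperature~\cite{S26}. It also makes lower bounds difficult, since growth has no starting point and no preferred order.

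\paragraph{Previous work on Minimum Tile Set.}
In the aTAM, unique assembly can be verified in polynomial time, and MTS for unique assembly is NP-complete~\cite{A02}. Verifying a unique shape is coNP-complete~\cite{A05}, and MTS for unique shape is $\Sigma_2^p$-complete~\cite{B13}.

Chen and Doty~\cite[Section 7]{CD17} asked for the complexity of verification and minimization in the 2HAM. Verification has since been resolved. Schweller, Winslow and Wylie~\cite{SWW19} proved that unique shape verification is $\Pi_2^p$-complete. Unique assembly verification was proved coNP-complete in three dimensions by Cannon et al.~\cite{C13}, and in the plane at temperature $2$ by Caballero, Gomez, Schweller and Wylie~\cite{CGSW22}. We know of no earlier hardness result for either minimization problem.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Model} & \textbf{Requirement} & \textbf{Verification} & \textbf{Minimum Tile Set}\\ \hline
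aTAM & unique assembly & P \cite{A02} & NP-complete \cite{A02}\\
aTAM & unique shape & coNP-complete \cite{A05} & $\Sigma_2^p$-complete \cite{B13}\\ \hline
2HAM & unique assembly & coNP-complete \cite{CGSW22} & $\Sigma_2^p$\textbf{-complete} (Thm.~\ref{thm:ua})\\
2HAM & unique shape & $\Pi_2^p$-complete \cite{SWW19} & $\Sigma_3^p$\textbf{-complete} (Thm.~\ref{thm:us})\\ \hline
\end{tabular}
\caption{Verification and minimization in two dimensions. The entries in bold are new.}
\label{tab:results}
\end{table}

\paragraph{Our Contributions.}
We prove that MTS in the 2HAM is $\Sigma_2^p$-complete for unique assembly and $\Sigma_3^p$-complete for unique shape (Table~\ref{tab:results}). In both cases the second hand raises the complexity of design by exactly one level of the polynomial hierarchy. Temperature $2$ is the least possible for the first result unless $\mathrm{NP}=\Sigma_2^p$, because at temperature $1$ unique assembly can be verified in polynomial time~\cite{D16}.

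These results do not follow from the hardness of verification. A reduction to verification chooses the glues, whereas a reduction to MTS chooses only a shape. The designer may ignore the intended gadgets, bond the shape along another graph, or raise the temperature. Our shapes therefore contain many partial copies of one drawing, and a small system has to use the same tile types at certain cells of all the copies. Cutting its terminal assembly at these cells and recombining the parts gives exponentially many producible assemblies, whatever the system does elsewhere.

We use several earlier ideas. Thin parts that force distinct tile types appear in~\cite{A02,B13}. Two halves that bind by two weak glues exactly when their geometry encodes a satisfying assignment are the basis of~\cite{CGSW22}. An assembly that is stuck unless a suitable partner exists is the basis of~\cite{SWW19}. We encode formulas by the constraint graphs of Hearn and Demaine~\cite{HD05}, in a layered layout modeled on that of Pilz~\cite{P19}.

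\paragraph{Overview.}
Section~\ref{sec:def} defines the model and the problems, and proves the upper bounds. Section~\ref{sec:ua} develops the gadgets and proves hardness for unique assembly. Section~\ref{sec:us} extends them to unique shape. Section~\ref{sec:con} lists open questions.

\section{Definitions}\label{sec:def}

\paragraph{Tiles and bonds.}
A \emph{tile type} is a unit square with a \emph{glue} on each side. Every glue has a non-negative integer \emph{strength}. A \emph{configuration} places tile types on finitely many cells of $\mathbb Z^2$, and an \emph{assembly} is a configuration up to translation. We use the two words interchangeably when the position is clear. Two neighboring tiles form a \emph{bond} if their facing glues are equal and have positive strength. The bonds are the edges of the \emph{bond graph}.

\paragraph{Two-handed assembly.}
A \emph{system} $\Gamma=(T,\tau)$ consists of a finite set of tile types and a positive integer \emph{temperature}. Two disjoint configurations \emph{attach} if the bonds between them have total strength at least $\tau$. Single tiles are \emph{producible}, and so is the union of two producible configurations that attach. An \emph{assembly tree} records one such derivation. We say $X$ \emph{grows into} $Y$ if $Y$ arises from $X$ by repeatedly attaching producible configurations. A producible assembly that cannot grow is \emph{terminal}.

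A bond is \emph{strong} if its strength is at least $\tau$, and \emph{weak} otherwise. A configuration connected by strong bonds is producible.

\paragraph{Building a shape.}
A \emph{shape} is a finite connected set of cells. A system \emph{builds} $S$ if every producible assembly fits inside a translate of $S$ and every terminal assembly has shape $S$. Every producible assembly then grows into one of shape $S$. The system \emph{uniquely builds} $S$ if, in addition, it has only one terminal assembly.

\begin{problem}[Unique Assembly MTS]
\textbf{Input:} A shape $S$, as a list of cells, and an integer $k$.
\textbf{Output:} Does a system with at most $k$ tile types uniquely build $S$?
\end{problem}

\begin{problem}[Unique Shape MTS]
\textbf{Input:} As above.
\textbf{Output:} Does a system with at most $k$ tile types build $S$?
\end{problem}

In both problems the temperature is either fixed in advance or \emph{free}, meaning chosen with the system.

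\paragraph{Cutting and pasting.}
We use two theorems of Doty~\cite{D16}. First, producibility is decidable in polynomial time. The second is the \emph{union theorem}: if producible configurations $X$ and $Y$ share a cell and agree on all shared cells, then $X$ grows into $X\cup Y$. The next lemma is also essentially from~\cite{D16}.

\begin{lemma}[First merge]\label{lem:merge}
Split the cells of a producible configuration into two or more nonempty classes. Then it contains two producible configurations that attach to each other, one inside one class and one inside another.
\end{lemma}
\begin{proof}
In an assembly tree, take the children of a minimal node that meets two classes.
\end{proof}

\begin{lemma}[Bridges]\label{lem:bridge}
A bridge in the bond graph of a producible configuration is strong, and both of its sides are producible.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:merge}, applied to the two sides, shows that the bridge is strong. Let $D$ be one side. We show by induction that each node of an assembly tree meets $D$ in an empty or producible configuration.

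The only nontrivial case is a node whose children $Y$ and $Z$ both meet $D$. Their bond graphs are connected, so a child that leaves $D$ contains both ends of the bridge. Hence one child, say $Z$, lies in $D$, and all bonds between $Y$ and $Z$ lie in $D$. So $Y\cap D$ attaches to $Z$.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
Let $A,X_1,X_2$ be producible, and let $V_1,V_2$ be disjoint nonempty sets of cells of $A$. Suppose $X_i$ contains every tile of $A$ in $V_i$ that is bonded to a tile outside $V_i$. If $X_1$, $X_2$ and the part of $A$ outside $V_1\cup V_2$ are pairwise disjoint, then their union is producible.
\end{lemma}
\begin{proof}
Start with $X_1$, $X_2$ and the remaining single tiles, and merge parts that attach for as long as possible. Suppose several parts remain. Classify the cells of $A$ by these parts, placing $V_i$ with $X_i$. Lemma~\ref{lem:merge} gives bonds of total strength at least $\tau$ between two classes. All these bonds are also present between the two corresponding parts, a contradiction.
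\end{proof}

\begin{lemma}\label{lem:upper}
At fixed or free temperature, Unique Assembly MTS is in $\Sigma_2^p$ and Unique Shape MTS is in $\Sigma_3^p$.
\end{lemma}
\begin{proof}
Let $m=|S|$. Since $m$ tile types always suffice, assume $k\le m$. Whether a system is a solution depends only on which pairs of configurations with at most $m$ tiles each attach. Each such condition has the form $\sum_g a_gs_g\ge\tau$ or $\sum_g a_gs_g\le\tau-1$. Here the $s_g$ are the at most $4m$ glue strengths, and $0\le a_g\le4m$. Together with $s_g\ge0$ and $\tau\ge1$, a feasible system of these inequalities has a rational solution of polynomial bit length. Clearing denominators preserves the inequalities. So we can guess $\Gamma$ even when the temperature is free.

For unique assembly, also guess a producible $A$ of shape $S$ that uses every tile type. Check that whenever two producible subassemblies of $A$ attach, the result is a subassembly of $A$. This is a coNP condition, and it suffices by the union theorem.

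For unique shape, check that every producible assembly with at most $2m$ tiles fits in $S$, and either has shape $S$ or attaches to some producible assembly with at most $m$ tiles. This is a $\Pi_2^p$ condition.
\end{proof}

\section{Unique Assembly Minimum Tile Set Hardness}\label{sec:ua}

We reduce from the following $\Sigma_2^p$-complete problem~\cite{St76,W76}.

\begin{problem}
\textbf{Input:} A 3-CNF formula $\psi(x,y)$ with $x=(x_1,\dots,x_n)$.
\textbf{Output:} Is there an $x$ such that $\psi(x,y)$ is false for all $y$?
\end{problem}

\subsection{Overview}

We draw two overlapping \emph{chains} in a rectangle called the \emph{frame}. Each chain can be connected from end to end in many ways. The two can be connected without overlap exactly when $\psi$ is satisfiable.

The shape $S$ consists of polynomially many \emph{rooms}, each showing a part of this drawing in its own copy of the frame. Long \emph{coils} in the drawing force a small system to reuse tile types from room to room. The system is left with one binary decision for each $x_i$. If some $y$ satisfies $\psi(x,y)$, then parts of different rooms combine into a \emph{rogue} assembly, one that does not fit in $S$.

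Two kinds of systems appear. The \emph{intended} system is the one we construct for a yes-instance, and it is the subject of the lemmas in Sections~\ref{sec:chains} and~\ref{sec:rooms}. The lemmas in Section~\ref{sec:coils} concern an arbitrary system that builds $S$. Sections~\ref{sec:graph}--\ref{sec:coils} are used again for unique shape.

\subsection{Constraint Graphs}\label{sec:graph}

A \emph{constraint graph} has OR vertices of degree two or three, and AND vertices with one \emph{heavy} and two \emph{light} edges. A set of edges at an OR vertex is \emph{legal} if it is nonempty. At an AND vertex it is legal if it contains the heavy edge or both light edges. An \emph{allocation} gives each edge to at most one of its ends. It is legal if every vertex receives a legal set. Subdividing an edge by OR vertices changes nothing, since the resulting path can serve either of its original ends but not both.

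\paragraph{From formulas to graphs.}
Draw the incidence graph of $\psi$ and remove its crossings with Lichtenstein's crossover~\cite{L82}. This is a planar 3-CNF formula with variables $a,b,a',b'$ in this order on its outer face, whose values extend to a satisfying assignment exactly when $a=a'$ and $b=b'$. We may assume that every variable occurs and, by repeating a literal, that every clause has two or three occurrences.

Each clause becomes an OR vertex. Each variable becomes a cycle with one AND vertex per occurrence, joined to the clause of that occurrence, and one OR vertex of degree two called the \emph{dial}. Every vertex of the cycle must receive a cycle edge. So either all receive their clockwise edge, which we read as value $1$, or all receive their counterclockwise edge, which we read as $0$.

At an occurrence, let the heavy edge be the cycle edge received when the literal is true. The occurrence edge can then go to the clause exactly when the literal is true. Hence the values of $(x,y)$ arising from legal allocations are exactly those that satisfy $\psi$.

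\paragraph{Layout.}
Draw this plane graph with polygonal edges and no horizontal segments. By changing small neighborhoods of the vertices, arrange that each vertex of degree three has exactly one edge leaving downward, and that this is the heavy edge at an AND vertex. Arrange also that each dial has one edge going up and one going down.

Draw a horizontal line through every vertex and bend, and subdivide the edges where they meet these lines. Every edge now joins consecutive lines. We may assume there are at least four lines. Number them from the top, and join the right end of line $j$ to the left end of line $j+2$ by nested arcs over the top (Figure~\ref{fig:gadgets}a). This gives two disjoint curves, one through the odd lines and one through the even lines. They start side by side, end side by side, and cross no edge. Every edge has one end on each curve.

\begin{figure}[t]
\centering
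\begin{tikzpicture}
\begin{scope}[yshift=0.4cm]
\draw[thick] (0,0)--(2.2,0)--(2.2,0.3)--(-0.4,0.3)--(-0.4,-0.8)--(2,-0.8);
\draw[thick,gray] (0,-0.4)--(2.4,-0.4)--(2.4,0.5)--(-0.6,0.5)--(-0.6,-1.2)--(2,-1.2);
\draw[densely dotted] (0,0)--(0,-0.4) (2,-0.8)--(2,-1.2);
\end{scope}
\node at (0.9,-1.3) {(a)};
\begin{scope}[xshift=5cm,scale=0.7]
\draw[thick] (-2,-1)--(-1,-1)--(-1,-0.12) (-1,-1)--(-0.12,-1);
\draw[thick] (2,1)--(1,1)--(1,0.12) (1,1)--(0.12,1);
\draw[very thick,gray] (-1,0)--(1,0) (0,-1)--(0,1);
\fill (0,0) circle (3pt);
\end{scope}
\node at (5,-1.3) {(b)};
\begin{scope}[xshift=8.3cm]
\node (L) at (0,0) {$L$};
\node (M) at (1.3,0.5) {$M$};
\node (R) at (2.6,0) {$R$};
\draw[densely dotted] (L)--(M) (M)--(R) (L)--(R);
\draw[thick] (L) to[bend left=65] (M) (M) to[bend left=65] (R) (L) to[bend right=50] (R);
\draw (-0.8,0)--(L) (R)--(3.4,0);
\end{scope}
\node at (9.6,-1.3) {(c)};
\end{tikzpicture}
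\caption{(a) The two curves. (b) A connector between two forks. (c) The unit of an OR vertex of degree three. Solid arcs are links, and dotted lines are contacts.}
\label{fig:gadgets}
\end{figure}

\subsection{Chains}\label{sec:chains}

\paragraph{Pieces and intended tiles.}
A \emph{piece} is a tree drawn in the frame. Two pieces may meet end to end in a \emph{contact}. Our drawings are plane graphs of maximum degree four, so they can be placed on a grid of polynomial size with the same embedding~\cite{T87}. At the end we magnify the grid by a large factor $U$. Curves then become paths of cells of width one, and cells are adjacent only along curves. The common point of a contact is given to one of its two pieces.

The intended system has one tile type for each cell of each piece. Neighbors within a piece share a glue of strength $\tau$. A contact carries a glue of strength $\lceil\tau/2\rceil$, so for every $\tau\ge2$ one contact is weak and two suffice for attachment. Glues are distinct unless we say otherwise. Each tile type belongs to one cell of the frame, and each glue to one pair of adjacent cells. Every producible assembly thus has a definite position in the frame. Where pieces overlap, their tiles compete for a cell.

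\paragraph{Connectors.}
A \emph{fork} is a Y-shaped end of a piece, with a \emph{handle} and two \emph{tips}. A \emph{connector} is a piece with a \emph{center} and four legs. Two adjacent legs make contact with the tips of one fork, and the other two with the tips of another (Figure~\ref{fig:gadgets}b).

A connector attaches to either fork alone, so it joins the two pieces as a strong bond would. A fragment without the center has at most one contact and cannot attach to other pieces. Occupying the center therefore removes the whole connector.

\paragraph{Units.}
Replace each vertex of the constraint graph by a \emph{unit}. A unit has a piece $L$ where the curve enters, a piece $R$ where it leaves, and one \emph{link} per edge. A link is a path with a fork at each end, joined by connectors to two pieces of the unit.
\begin{itemize}\setlength\itemsep{0em}
\item If the vertex has just one edge on each side of the curve, both links join $L$ to $R$.
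\item Otherwise two edges lie on the same side, and there is a third piece $M$. These two links join $L$ to $M$ and $M$ to $R$. A third link, if there is one, joins $L$ to $R$ on the other side. There are contacts $L$--$M$ and $M$--$R$. At an OR vertex there is also a contact $L$--$R$ (Figure~\ref{fig:gadgets}c).
\end{itemize}
The two links of an edge run out along that edge and touch in one point, their common \emph{hub}.

Each $L$ is joined to the preceding $R$ by a connector, the \emph{gate} of the unit. The first gate leads back to an initial path, the \emph{head}, and the last $R$ ends in a path, the \emph{tail}. This turns the two curves into the \emph{chains} $P$ and $Q$. Their heads meet in a contact, and so do their tails. They share no cells except hubs.

An assembly \emph{traverses} a link if it has a path of bonds through the link between the two pieces that the link joins. It then contains that link's tile at the hub.

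\begin{lemma}\label{lem:chain}
(a) A unit is producible if a legal set of its links is kept and the others are deleted with their connectors.
(b) If a producible assembly $X$ of tiles of one chain meets both $L$ and $R$ of a unit, then the links of that unit traversed by $X$ form a legal set.
\end{lemma}
\begin{proof}
(a) A kept link merges the two pieces it joins. This settles units without $M$. At an OR vertex, once two of $L,M,R$ are merged, the third has two contacts with them. At an AND vertex, either the light links merge all three, or the heavy link merges $L$ and $R$ and then $M$ has two contacts.

(b) Form three classes: $L$ with everything before it, $M$, and $R$ with everything after it. Unite two classes if a traversed link joins them. Put each tile of a link or its connectors in the class of an end to which it is connected along that link. If the traversed set is not legal, then $L$ and $R$ are in different classes, and any two classes share at most one bond, a weak one. This contradicts Lemma~\ref{lem:merge}.
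\end{proof}

Call a producible assembly of tiles of one chain \emph{spanning} if it contains both ends of the chain. It contains the center of every gate. By Lemma~\ref{lem:chain}(b), disjoint spanning assemblies of $P$ and $Q$ yield a legal allocation.

\subsection{Holders and Rooms}\label{sec:rooms}

To show only a part of a chain in a terminal assembly, we must keep the other parts away without touching the part on show.

A \emph{socket} is a dangling fork with a weak glue at each tip. Every unit has a socket on $L$, just after its gate. A \emph{holder} is a path-shaped piece whose two ends make contact with the tips of a socket. Holders at the same socket use the same two glues. A holder passes through
\begin{itemize}\setlength\itemsep{0em}
\item the \emph{root}, a point on the bottom side of the frame that is common to all holders;
\item its \emph{mark}, a point in the margin of the frame that no other holder visits;
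\item the centers of some specified connectors, which it is said to \emph{sever}.
\end{itemize}
Apart from its two contacts, it avoids a specified part of the drawing, its \emph{clearance}.

In every use, the socket and the required points lie in the outer face of the clearance. To draw the holder, take a tree in that face which joins the socket to these points and has them as leaves. Walk around the tree at a small distance, passing through each leaf. Holders need not avoid one another except at marks, so refining the grid by a constant factor suffices for all of them.

A \emph{room} consists of a holder and an \emph{exhibit}, which is a part of the clearance containing the socket. Unless stated otherwise, the clearance equals the exhibit. The holder is adjacent to the clearance only at its two contacts. (One room in Section~\ref{sec:target} has no holder. It contains the root and no mark.) The shape $S$ consists of all rooms side by side in well-separated copies of the frame, together with a \emph{spine}: a horizontal path below the frames with a short vertical post up to each root.

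\begin{lemma}\label{lem:holder}
Let $X$ be producible from intended tiles. If $X$ contains a tile of a holder $H$ and some other tile, then it contains all of $H$ and no tile of another holder. Moreover, $X-H$ is producible and contains both tips of the socket of $H$.
\end{lemma}
\begin{proof}
A maximal proper subpath of $H$ in $X$ would be held by at most one weak bond. So $X$ contains $H$. The same would apply to a second holder, but any two holders overlap at the root. In an assembly tree, a minimal node with tiles both in and outside $H$ attaches $H$ by its two contacts. Since $H$ has no further bonds, it can be deleted from the tree.
\end{proof}

Each room $\rho$ will have its own intended tile type $o_\rho$ at the root.

\begin{lemma}\label{lem:rooms}
Suppose an intended system $\Gamma_0$ has the following properties.
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] Every producible assembly grows into one containing a root tile.
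\item[(ii)] Every producible assembly containing $o_\rho$ lies in $\rho$, and fills $\rho$ if it is terminal.
\end{enumerate}
Then adding one tile type per spine cell gives a system that builds $S$. It uniquely builds $S$ if each $o_\rho$ lies in only one terminal assembly of $\Gamma_0$.
\end{lemma}
\begin{proof}
Use new strong glues along the spine and between each post and its root tile. We claim that a producible assembly with a spine tile consists of a connected part of the spine, carrying at some posts an assembly of $\Gamma_0$ that contains the matching root tile.

Two such assemblies cannot bond through a glue of $\Gamma_0$, because that would align two frames and superimpose their roots. So they can only join along the spine, which preserves the claim. Now let an assembly $Y$ without spine tiles attach to one of them. If $Y$ bonds to a post, it contains the root tile, and by (ii) it touches nothing else. Otherwise each bond aligns $Y$ with a copy of the frame. All bonds then go to the same room, and the attachment is also possible in $\Gamma_0$. This proves the claim.

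By (ii), growth in one room is never obstructed by the spine or by another room. By (i), every assembly without a spine tile can acquire one. So every producible assembly fits in $S$, and each terminal assembly consists of the spine and a terminal assembly of $\Gamma_0$ in each room.
\end{proof}

\subsection{Coils}\label{sec:coils}

We select $c$ horizontal grid edges on pieces, creating them by small detours if necessary, and replace the middle of each by a \emph{coil}. A coil appears in each room whose exhibit contains its edge. Holders have no coils. Exactly $n$ coils are \emph{choice coils}, and the others are \emph{ordinary}.

Let $h\ge5$ be odd, and put $m=c(h+2)$, $w=m^2$ and $U=16w$. A coil is a serpentine path with $h+2$ horizontal \emph{rows}, four cells apart, whose two ends are led back to the grid edge. Number the rows of all coils from $1$ to $m$. The cells of row $r$ have horizontal coordinates $-2m-2,\dots,w+2m+3$, relative to the coil. At each of the coordinates
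\[
-2r,\qquad 0,\qquad w+1,\qquad w+1+2r
\]
the row has a \emph{cross}, formed by one extra cell above it and one below. The cells $1,\dots,w$ of a row are \emph{core cells}, unless the row is the first or last of its coil.

\paragraph{The budget.}
Our intended systems pay for each ordinary coil once and for each choice coil twice. The non-core cells of a coil number $2w+O(hm)=O(w)$, and each grid edge costs $U=O(w)$. So these systems have at most $(c+n)hw+qw$ tile types, where $q$ is polynomial in $|\psi|$ and does not depend on $h$. Choose $h\ge4q$ and put
\[
k=\lfloor(c+n+\tfrac14)hw\rfloor .
\]
Call a system \emph{small} if it has fewer than $(c+n+\frac12)hw$ tile types.

\paragraph{Locating an assembly.}
The only cells with four neighbors in $S$ are crosses and grid points. Suppose two of them lie on a horizontal run of cells at distance $2r\le2m$. Then they are the left pair or the right pair of crosses in a copy of row $r$. A whole row can therefore be translated into $S$ only onto a copy of itself. Consequently, \emph{a set of cells of the frame that contains a whole row fits into $S$ only at its own position in some room.}

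\paragraph{Arbitrary systems.}
Now let $\Gamma$ be any system that builds $S$, at any temperature. We give positions within a room by their frame coordinates. A copy of a row in a terminal assembly is \emph{strong} if all its adjacent cells, including those of its crosses, are strongly bonded. A coil is \emph{bridged} in a room if its edges there are bridges of the adjacency graph of $S$. For a core cell $p$, let $T(p)$ be the set of tile types found at $p$ in strong copies of its row, over all rooms and all terminal assemblies.

\begin{lemma}\label{lem:coil}
(a) In a terminal assembly, each copy of a coil has at most two rows that are not strong, and none if it is bridged. (b) The sets $T(p)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
(a) Bridges are strong, and this includes the edges to the extra cells of the crosses. Suppose three edges along the path of a coil are not strong. The two stretches between them and the rest of the assembly form three classes that contradict Lemma~\ref{lem:merge}.

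(b) Suppose one type occurs at cell $i$ of a strong copy of row $r$ and at cell $j$ of a strong copy of row $r'$. Join the left part of the first to the right part of the second at this tile. The result is strongly bonded, hence producible. It is a horizontal run with four crosses at consecutive distances $2r$, $w+1+i-j$ and $2r'$. When it is placed in $S$, its first pair of crosses lies in a copy of row $r$ and its second pair in a copy of row $r'$. The run is too short to reach from one coil to another. So both pairs lie in the same row, which gives $r=r'$ and $i=j$.
\end{proof}

Call a core cell $p$ \emph{tight} if $|T(p)|=1$ in an ordinary coil, or $|T(p)|=2$ in a choice coil.

\begin{lemma}\label{lem:tight}
Suppose every coil is bridged in some room, and $|T(p)|\ge2$ for all core cells of choice coils. If $\Gamma$ is small, then every coil has tight cells in at least three rows.
\end{lemma}
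\begin{proof}
Every $T(p)$ is nonempty by Lemma~\ref{lem:coil}(a). If the claim failed, Lemma~\ref{lem:coil}(b) would give at least $(c+n)hw+(h-2)w$ tile types.
\end{proof}

In particular, in any given copy of a coil we can then choose a tight cell in a strong row.

\begin{lemma}[Grafting]\label{lem:graft}
Let $p$ be a core cell of a coil that is bridged in a room $\rho$ with a holder. Let $N$ be the part of a terminal assembly in $\rho$ on the holder's side of $p$, including $p$. Let $Y$ be a producible configuration in the frame that has the same tile at $p$ and shares no other cell with $N$. Then $N\cup Y$ grows into a terminal assembly in which it lies at its own position in $\rho$. In particular, every cell of $Y$ belongs to $\rho$.
\end{lemma}
\begin{proof}
Cutting below the root and just beyond $p$ shows that $N$ is producible (Lemma~\ref{lem:bridge}). By the union theorem, so is $N\cup Y$. It contains a whole row, so it fits into $S$ only at its own position in a room. It also contains the mark of $\rho$.
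\end{proof}

\subsection{The Target Shape}\label{sec:target}

Each unit gets an \emph{entry coil} on $L$, after the socket and before all links and contacts. It gets an \emph{exit coil} on $R$, after all links and contacts. Each head and each tail also gets a coil.

The unit of the dial of $x_i$ is the \emph{$i$th choice unit}, and its entry coil is a choice coil. Call its links $\ell_0$ and $\ell_1$, where $\ell_b$ belongs to the edge that the dial receives when $x_i=b$.

We designate some strong bonds of the chains as \emph{joints}. There is one between the head coil and the first gate, one between the last exit coil and the tail coil, and one just before the exit coil of each choice unit. In this section, ``head'' and ``tail'' now mean the parts beyond the first two kinds of joint. A new piece may \emph{end at} a joint. It then uses the glue of the joint and competes with the chain's own tile on one side of it.

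The shape $S$ has the following rooms.
\begin{itemize}
\item A \emph{chain room} for each chain. The holder uses the socket of the first unit and severs nothing. The exhibit is the whole chain.

\item A \emph{unit room} for each non-choice unit and each legal set $I$ of its links. The holder uses the socket of this unit. It severs the gate and both connectors of each link outside $I$. The exhibit is the unit without those links and connectors, together with everything after it in the chain.

\item A \emph{choice room} $(i,b)$ for each $i$ and each $b\in\{0,1\}$. The socket and exhibit are as in a unit room for the $i$th choice unit with $I=\{\ell_b\}$. The holder severs the gate and only the connector between $\ell_{1-b}$ and $R$. The clearance also includes $\ell_{1-b}$ and its connector to $L$.

\item One \emph{ring room}, without a holder. For each chain, draw a path called its \emph{bypass} from the joint of its head to the joint of its tail, through the center of a gate of the other chain. Draw them so that heads, tails and bypasses form a simple closed curve. Add a branch from the bypass of $P$ to the root. The room is this curve with its branch. The bypasses have no coils and avoid all marks.
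\end{itemize}
The bypasses can be drawn one after the other, since an arc does not separate the plane. Every coil is bridged in every room that contains it, except the ring room.

\begin{lemma}\label{lem:uayes}
If there is an $x$ with $\psi(x,y)$ false for all $y$, then for every $\tau\ge2$ a system with at most $k$ tile types uniquely builds $S$.
\end{lemma}
\begin{proof}
Take the intended tiles of the chains, bypasses and holders, and make two changes for each $i$.
\begin{itemize}\setlength\itemsep{0em}
\item In the $i$th choice unit, erase the two glues on $L$ that face the connector of $\ell_{1-x_i}$. This link can still attach from the side of $R$, but it is never traversed.
\item Drop the holder of room $(i,1-x_i)$. Add a \emph{private piece}, a spanning tree of all cells of this room before the joint of the unit, including the cells of the holder. It ends at that joint and has no contacts.
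\end{itemize}
Only the choice coils are paid for twice. Each room now has an intended assembly, which is producible by Lemma~\ref{lem:chain}(a) or, for the ring room, by its two contacts. We show that every producible $X$ is contained in one of these assemblies. The union theorem and Lemma~\ref{lem:rooms} then finish the proof. By a \emph{side} we mean the tiles of one chain, its bypass and its private pieces.

\emph{Case 1: $X$ uses one side and no holder.} If $X$ has a bypass tile, then bonds lead from that tile only along the bypass and into the head and tail. Entering the head or tail uses up its joint, so they lead no further. Thus $X$ lies in the assembly of the ring room. If $X$ has a tile of a private piece, then bonds lead out of that piece only forward along the chain. Each later joint they cross is taken by the chain's own tile. Thus $X$ lies in the assembly of the corresponding choice room. Otherwise $X$ lies in the assembly of the chain room.

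\emph{Case 2: $X$ uses both sides and no holder.} By Lemma~\ref{lem:merge}, it contains an assembly from each side such that the two attach. They must use both contacts. By Case 1, each of them is spanning or contains the entire path of a bypass. Two spanning assemblies would give a legal allocation in which each dial shows $x_i$, contrary to the choice of $x$. A spanning assembly overlaps the bypass of the other chain at a gate. So both contain bypasses. The four joints of the ring are then taken, and $X$ lies in the assembly of the ring room.

\emph{Case 3: $X$ has a tile of a holder $H$.} If $X\subseteq H$, we are done. Otherwise Lemma~\ref{lem:holder} applies, and $X-H$ falls under Case 1 or 2. It contains a socket, so it does not lie in the ring room. If it contained a private tile, it would reach the socket through the gate of that socket's unit. That unit is not the first, so $H$ severs its gate, which is a contradiction. So $X-H$ consists of tiles of one chain and avoids all severed connectors. For a choice room $(i,x_i)$ it also avoids $\ell_{1-x_i}$ and its connectors, because this link is severed at one end and has no glue to bind to at the other. Hence $X-H$ lies in the exhibit.
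\end{proof}

\subsection{Rogue Assemblies}

\begin{lemma}\label{lem:uano}
If a small system $\Gamma$ builds $S$ at any temperature, then there is an $x$ with $\psi(x,y)$ false for all $y$.
\end{lemma}
\begin{proof}
Fix a terminal assembly $A$.

\emph{Reading off $x$.} Let $p$ be a core cell of the $i$th choice coil. We claim that $A$ has different tiles at $p$ in rooms $(i,0)$ and $(i,1)$. In room $(i,1)$, the path of $\ell_1$ consists of bridges. Let $Y$ be the part of this room from $p$ to such a bridge. It is producible by Lemma~\ref{lem:bridge} and lies in the clearance of room $(i,0)$. It contains the connector between $L$ and $\ell_1$, which is absent from room $(i,0)$. Equal tiles at $p$ would therefore contradict Lemma~\ref{lem:graft}.

So Lemma~\ref{lem:tight} applies. Choose one tight cell in each coil. For head and tail coils, choose it in a row that is strong in the ring room of $A$. At the chosen cell of an ordinary coil, $A$ then has the same tile in every room containing the coil. At the chosen cell of the $i$th choice coil, the chain room agrees with room $(i,b)$ for exactly one $b$. Set $x_i=b$.

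\emph{Building a rogue assembly.} Suppose $\psi(x,y)$ holds for some $y$, and fix a legal allocation with these values. For each unit, go to the unit room or choice room that shows exactly its allocated links. Take the part of $A$ between the chosen cells of its entry and exit coils. From the chain room of $P$, take the remaining stretches between consecutive chosen cells, cutting off the holder at the handle of its socket.

All these parts are producible by Lemma~\ref{lem:bridge}. Consecutive parts of $P$ share one cell and agree there. So their union $X_P$ is producible, and it reaches from the chosen cell of the head to the chosen cell of the tail. Construct $X_Q$ in the same way. Each hub lies on at most one allocated link, so $X_P$ and $X_Q$ are disjoint.

The part of $A$ in the ring room is producible. Let $V_1$ be its portion between the chosen cells of the head and tail of $P$, including these cells, the bypass of $P$ and its branch. Define $V_2$ likewise for $Q$. Only the four chosen cells are bonded to cells outside their sets. By Lemma~\ref{lem:subst}, we may replace $V_1$ and $V_2$ by $X_P$ and $X_Q$. The resulting producible assembly contains whole rows of entry coils from both chains. No room does, so it does not fit in $S$, a contradiction.
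\end{proof}

\begin{theorem}\label{thm:ua}
Unique Assembly MTS in the 2HAM is $\Sigma_2^p$-complete at every fixed temperature $\tau\ge2$ and at free temperature. For every $\varepsilon>0$, it is $\Sigma_2^p$-hard even to distinguish an optimum of at most $k$ from an optimum greater than $k+|S|^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
The pair $(S,k)$ is computable in polynomial time. Lemmas~\ref{lem:upper}, \ref{lem:uayes} and~\ref{lem:uano} give completeness, with a gap of at least $hw/4$ between yes-instances and no-instances. We have $|S|\le q'hw$, where $q'$ is polynomial in $|\psi|$ and independent of $h$. A sufficiently large polynomial $h$ gives $hw/4>|S|^{1-\varepsilon}$.
\end{proof}

This section never used the rule that unequal glues do not bond. So Theorem~\ref{thm:ua} also holds if the designer may assign a strength to every pair of glues, as in the definitions of~\cite{CGSW22}.

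\section{Unique Shape Minimum Tile Set Hardness}\label{sec:us}

We now reduce from the following $\Sigma_3^p$-complete problem~\cite{St76,W76}. We assume that $y$ has at least one variable.

\begin{problem}
\textbf{Input:} A 3-CNF formula $\psi(x,y,z)$ with $x=(x_1,\dots,x_n)$.
\textbf{Output:} Is $\exists x\,\forall y\,\exists z\,\psi(x,y,z)$ true?
\end{problem}

\subsection{Overview}

We add a third body, the \emph{comb}, whose geometry records values of $x$ and $y$. The designer fixes $x$, and the rooms force a comb to be producible for every $y$. The two chains are now allowed to attach to each other. A comb can be completed only by such a pair of chains, and the pair supplies $z$.

The new difficulty is the converse. The chains and the comb touch in many places, and an arbitrary system could use weak bonds there to finish the shape bit by bit. We exclude these bonds by showing each link in rooms of its own, where the relevant glues have to be strong.

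\subsection{Pins and the Comb}

For each variable $v$ of $x$ or $y$ and each $b\in\{0,1\}$, add an OR vertex of degree two to the construction of Section~\ref{sec:graph}. One of its edges is an occurrence of the literal ``$v=b$''. The other is a dangling edge, the \emph{pin} $(v,b)$, which has no second end. Before removing crossings, place these vertices on a line below the rest of the graph, with the two for each $v$ next to each other and the pins pointing down.

Given values of $x$ and $y$, call pin $(v,b)$ \emph{blocked} if $v$ has value $b$. A vertex that does not receive its pin needs its literal to be true. Hence
\begin{equation}\label{eq:pins}
\exists z\,\psi(x,y,z)\iff\text{some legal allocation uses no blocked pin.}
\end{equation}

Form the chains as in Section~\ref{sec:chains}. The link of pin $(v,b)$ has a hub below the last line that lies on no other link. Extend this link by a \emph{branch} from its hub to a point $e_v$. The two branches for $v$ meet only at $e_v$, and both include it.

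Give each tail a side path. The ends of the two side paths lie next to each other in the outer face and act as a socket, the \emph{pair socket}.

The comb has the following pieces.
\begin{itemize}
\item A \emph{bar} runs below all the points $e_v$ and has a socket on its underside. It ends in a fork whose tips make contact with the pair socket.
\item There is one \emph{stem} for each variable of $x$, and there are two for each variable of $y$. A \emph{lower connector} joins the stem to the bar. The stem has a socket, then a coil, and then meets an \emph{upper connector}.
\item The \emph{spike} $(v,b)$ runs from an upper connector to $e_v$, and then along the branch of pin $(v,b)$ up to and including its hub. For $v$ in $y$, the two spikes start from different stems and share only $e_v$. For $v$ in $x$, they start from the same stem and coincide as far as $e_v$.
\end{itemize}
The drawing is still plane, with maximum degree four.

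\subsection{The Target Shape}

The choice coils are those on the stems of $x$. Besides the stem coils, we use the following ordinary coils.
\begin{itemize}\setlength\itemsep{0em}
\item Every unit has an entry coil, placed as before.
\item The head and the tail of $P$ each have a coil. The tail coil lies between the side path and the contact with $Q$.
\item Every link has a coil and a socket on each side of its hub, with the coil nearer to the hub.
\end{itemize}

Table~\ref{tab:rooms} lists the rooms. An exhibit includes the connectors between its pieces. The clearance is larger than the exhibit in two cases. For a spike room of a variable of $x$, it includes both spikes. For a failure room, it is the whole unit except the links outside $I$ and their connectors. In particular, a failure room contains no cell of $R$. Every coil is bridged in a failure, chain, link or spike room.

\begin{table}[t]
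\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{3.7cm}|p{2.2cm}|p{4cm}|p{4.4cm}|}
\hline
\textbf{Room} & \textbf{Socket} & \textbf{The holder severs} & \textbf{Exhibit}\\ \hline
main & bar & nothing & both chains and the comb\\ \hline
pair & pair socket & nothing & both chains\\ \hline
chain, one per chain & first unit & a gate of the other chain & the chain\\ \hline
bar & bar & a gate of $P$ and all upper connectors & the bar and the stems\\ \hline
spike $(v,b)$ & its stem & the lower connector & the stem and the spike\\ \hline
link, two per link & each socket of the link & both connectors of the link & the link, with its branch if any\\ \hline
failure, one per unit and illegal set $I$ of its links & the unit & the gate and the connectors of links outside $I$ & $L$; also $M$ and the link from $L$ to $M$, if this link is in $I$\\ \hline
\end{tabular}
\caption{The rooms for Unique Shape MTS.}
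\label{tab:rooms}
\end{table}

\begin{lemma}\label{lem:usyes}
If $\exists x\,\forall y\,\exists z\,\psi$, then for every $\tau\ge2$ a system with at most $k$ tile types builds $S$.
\end{lemma}
\begin{proof}
Fix a suitable $x$. Take all intended tiles, except that for each variable $v$ of $x$, with value $b$, we omit spike $(v,1-b)$ and the holder of its room. Build that room from a spanning tree with tile types and strong glues of its own. It interacts with nothing else, and we ignore it from now on. Only the choice coils are paid for twice. We check the conditions of Lemma~\ref{lem:rooms}, using two observations.

First, consider a producible assembly without holder tiles that uses at least two of $P$, $Q$ and the comb. The comb has only one contact with each chain. By Lemma~\ref{lem:merge}, the assembly therefore contains spanning assemblies of both chains, and hence the center of every gate.

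Second, for an assignment $y$, let $B_y$ consist of the bar, the stems, their connectors and the spikes of the blocked pins. For each variable $v$ of $y$, it also includes the other spike up to but excluding $e_v$. It is producible. A producible assembly of comb tiles contains tiles at or beyond $e_v$ from at most one spike of $v$. So it is contained in some $B_y$ and grows into it.

\emph{Condition (i).} A fragment of a holder grows into the whole holder. By Lemma~\ref{lem:holder}, it remains to consider assemblies without holder tiles. Tiles of one chain compete only at the leaves $e_v$. So an assembly within one chain grows to fill that chain and then accepts the holder of its chain room. An assembly using both chains and no comb tile grows its side paths and accepts the pair holder. An assembly with a comb tile grows the whole bar and accepts the main holder.

\emph{Condition (ii).} Let $X$ contain a root tile, and let $H$ be the corresponding holder. If $X\subseteq H$, then $X$ lies in the room and is not terminal. Otherwise $X-H$ is producible, contains the socket, and avoids the severed connectors. We first check that it lies in the exhibit.
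\begin{itemize}\setlength\itemsep{0em}
\item For the main, spike and link rooms this is immediate.
\item In the pair room, $H$ takes the only two contacts by which the comb could attach.
\item In a chain room or the bar room, a gate is severed, so the first observation applies.
\item In a failure room, a gate is severed as well, so only one chain is used. Lemma~\ref{lem:chain}(b) excludes $R$. Without $R$, the piece $M$ can attach only if its link to $L$ is in $I$.
\end{itemize}
Now let $X$ be terminal. For all rooms except the pair and main rooms, the union theorem shows that $X$ fills the room.

In the main room, $X$ must contain chain tiles. Otherwise it grows into $H\cup B_y$ for some $y$. By~\eqref{eq:pins}, some legal allocation uses no blocked pin. Keep only the allocated links of the chains, and omit all branches. The resulting two assemblies are producible and disjoint, so they attach to each other. Their union avoids $H\cup B_y$ and attaches to the bar. So $X$ would not be terminal.

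Thus in both remaining rooms $X$ contains spanning assemblies of both chains. Since $X$ is terminal, it contains the heads, the gates and all pieces $L$ and $R$ in full. It then contains every $M$, every connector of a link, and each half of each link up to the hub. Indeed, each of these has no competitor, and has two contacts with the parts listed before it. So every hub is filled. In the main room the same argument fills the comb up to and including the cells $e_v$.

Finally, consider a branch. If its hub holds a spike tile, then the whole spike is present and fills the branch. Otherwise the tiles of the link follow the branch until they reach $e_v$ or meet the spike, which fills the rest. Hence $X$ fills the room.
\end{proof}

\subsection{Completing the Comb}

For the rest of the section, let $\Gamma$ be a small system that builds $S$ at any temperature, and fix a terminal assembly $A$.

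Let $v$ be a variable of $x$. At every core cell of its coil, $A$ has different tiles in the spike rooms $(v,0)$ and $(v,1)$. Otherwise we could graft the part of room $(v,1)$ beyond that cell onto room $(v,0)$. This would put the hub of pin $(v,1)$ in room $(v,0)$, where it is absent. So Lemma~\ref{lem:tight} applies.

The next lemma controls the bonds near hubs in \emph{every} terminal assembly. It is the one place where we use that a bond requires equal glues.

\begin{lemma}\label{lem:junction}
Let $A'$ be any terminal assembly, and let $f$ be a link in its main room. In each of the two coils of $f$, choose a tight cell in a row that is strong there. Let $J_f$ be the part of $f$ between these cells, including its branch if it has one.
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] If a path of bonds in $J_f$ starts at a chosen cell, then all its bonds are strong, and its last tile has no strong bond to a cell outside $f$.
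\item[(b)] Every bond of $A'$ within $J_f$ is strong.
\item[(c)] A hub shared by two links is bonded to neighbors in exactly one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $p$ be the chosen cell, and consider the link room whose socket is on the same side of the hub as $p$. There $A$ has the same tile at $p$ as $A'$ has in the main room.

Let $\pi$ be an initial part of the path all of whose bonds are strong. It is producible. By Lemma~\ref{lem:graft}, it occurs in this link room in some terminal assembly. The next edge of the path is a bridge in that room, so it carries a strong bond there. The glue on that side of the last tile of $\pi$ thus has strength at least $\tau$. Hence the next bond of the path in $A'$ is strong as well, and induction covers the whole path.

If the last tile had a strong bond to a cell outside $f$, we could add that tile and graft again. But that cell is empty in the link room.

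(b) A bridge of the bond graph is strong. Any other bond lies on a cycle of bonds. If it lies between the hub and a chosen cell, then the cycle contains the whole path between those two cells. If it lies on the branch, then the cycle contains the branch and continues from the hub to a chosen cell. In both cases (a) applies.

(c) The bond graph is connected, so some path of bonds joins the hub to a chosen cell along one of the two links, say $f$. By (a), the hub has no strong bond to a neighbor in the other link $g$. By (b) for $g$, it has no weak bond to one either.
\end{proof}

\begin{lemma}\label{lem:usno}
If a small system builds $S$, then $\exists x\,\forall y\,\exists z\,\psi$.
\end{lemma}
\begin{proof}
Choose a tight cell in each stem coil. For a variable $v$ of $x$, the bar room of $A$ agrees at this cell with the spike room $(v,b)$ for exactly one $b$. Give $v$ that value. Let $y$ be arbitrary. We will find a legal allocation that uses no blocked pin, which suffices by~\eqref{eq:pins}.

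\emph{Step 1: a comb for $y$.} From the bar room of $A$, take the bar and the stems up to the chosen cells. Cut off the holder at the handle of its socket. Continue each stem by the part beyond the chosen cell in its spike room. For a variable of $x$, use the room that agrees with the bar room. For a variable $v$ of $y$, use both rooms, but cut the spike of the unblocked pin just before $e_v$. By Lemma~\ref{lem:bridge} and the union theorem, the result $B$ is producible. It occupies every $e_v$, and the branch and hub of every blocked pin.

The cells of the chains that are adjacent to $B$ but not in it are of three kinds: the two tips of the pair socket, the two neighbors of each blocked hub along its link, and the cell next to $e_v$ on each unblocked branch. In each case, the adjacent tile of $B$ was copied from a room of $A$ in which that cell is empty. Since $A$ is terminal,
\begin{equation}\label{eq:nostrong}
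\text{no tile placed in one of these cells can bond strongly to $B$.}
\end{equation}

The assembly $B$ grows into a terminal assembly $A'$. It contains whole rows from two stems, so in $A'$ it lies in the bar room or the main room. It also contains a whole upper connector, which the bar room does not. So it lies in the main room.

\emph{Step 2: an allocation.} Give each edge with two ends to the vertex whose link is bonded to the hub in the main room of $A'$. This is well defined by Lemma~\ref{lem:junction}(c). Give each unblocked pin to its vertex, and leave the blocked pins unused.

By Lemma~\ref{lem:junction}(b) and~\eqref{eq:nostrong}, there is no bond between $B$ and the remaining cells of any link. In particular, an unallocated link has no bond along it at its hub.

\emph{Step 3: each chain is connected on its own.} Choose a tight cell of the head coil of $P$, in a row that is strong in the main room of $A'$. Consider the path from this cell, through the contact, to the first cell of $Q$. If all its edges were strong bonds, we could graft it onto the chain room of $P$, which does not contain that last cell. So some edge $d_1$ of the path is not a strong bond. The tail gives such an edge $d_2$ in the same way.

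Split $A'$ into three classes. The first consists of $B$ and all cells that do not lie on the chains of the main room. The remaining cells are divided at $d_1$ and $d_2$ into a class for $P$ and a class for $Q$, with each shared hub following the allocation.

By Step 2, the only possible bonds between the last two classes are $d_1$ and $d_2$. The first class has at most one bond to each of the others, at the pair socket, and these bonds are weak by~\eqref{eq:nostrong}. Lemma~\ref{lem:merge} therefore gives producible assemblies $X_P$ and $X_Q$, in the classes of $P$ and $Q$, that attach using both $d_1$ and $d_2$. Each has a path of bonds through all units of its chain.

\emph{Step 4: the allocation is legal.} Suppose a unit receives an illegal set $I$, and let $X$ be the one of $X_P,X_Q$ that passes through it. The edges along its entry coil are bridges in the bond graph of $X$. So the rows of this coil are strong in $A'$. At a tight cell $p$ of the coil, $X$ therefore agrees with the failure room for $I$ in $A$.

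Cut $X$ just before $p$, and again on the path by which $R$ leaves the unit. Both cuts are at bridges. A link outside $I$ has no bond at its hub. So whatever $X$ contains of this link and its connectors hangs from $L$, $M$ or $R$ by the handles of forks, which are then bridges. Cut there as well.

What remains is producible, contains $p$ and a cell of $R$, and lies in the clearance of the failure room. By Lemma~\ref{lem:graft}, the failure room contains a cell of $R$. It does not, so the allocation is legal.
\end{proof}

\begin{theorem}\label{thm:us}
Unique Shape MTS in the 2HAM is $\Sigma_3^p$-complete at every fixed temperature $\tau\ge2$ and at free temperature. For every $\varepsilon>0$, it is $\Sigma_3^p$-hard even to distinguish an optimum of at most $k$ from an optimum greater than $k+|S|^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
The construction takes polynomial time. Combine Lemmas~\ref{lem:upper}, \ref{lem:usyes} and~\ref{lem:usno}, and choose $h$ as in the proof of Theorem~\ref{thm:ua}.
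\end{proof}

\section{Conclusion}\label{sec:con}

Finding a smallest two-handed system for a shape is $\Sigma_2^p$-complete if the terminal assembly must be unique, and $\Sigma_3^p$-complete otherwise. This completes Table~\ref{tab:results}. Each design problem lies one level above the matching verification problem, and one level above its seeded counterpart.

\paragraph{Future Work.}
\begin{itemize}
\item Our gap is additive, and the argument breaks down if the designer can afford one extra coil. Are the problems still hard for $\Sigma_2^p$ and $\Sigma_3^p$ when a constant factor is allowed?
\item Our shapes have holes and consist of paths of width one. What is the complexity for simply connected shapes, or for shapes scaled by a constant factor?
\item At temperature $1$, Unique Assembly MTS is in NP. Is it NP-complete?
\item Lemma~\ref{lem:junction} uses that only equal glues bond. If every pair of glues may have its own strength, Section~\ref{sec:ua} still shows that Unique Shape MTS is $\Sigma_2^p$-hard. Is it $\Sigma_3^p$-complete?
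\end{itemize}

\end{document}
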